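\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[hmargin=2.6cm,vmargin=2.5cm,footskip=1cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\D}{\mathbb D}
\newcommand{\dd}{\,\mathrm d}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\title[A counting proof of the Wiman--Valiron inequality in the disk]{A counting proof of the Wiman--Valiron inequality\\ in the unit disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Answering a question of Grosse-Erdmann, Maci\'a recently proved that the iterated-logarithm Wiman--Valiron inequalities in the unit disk hold outside sets of finite logarithmic measure.
We give a short proof that counts the jumps of the central index.
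Two geometric series and one application of Markov's inequality yield a weak-type estimate, and summing that estimate gives the theorem.
The argument applies to every nondecreasing auxiliary function that satisfies an integral condition, and an example shows that this condition is necessary.
\end{abstract}
\maketitle

\section{Introduction and main result}\label{sec:intro}

The maximum modulus and the maximum term of a power series $f(z)=\sum_{k\geq0}a_kz^k$, convergent in the unit disk $\D$, are
\[
M(f,t)=\max_{|z|=t}|f(z)| \qquad\text{and}\qquad \mu(f,t)=\max_{k\geq0}|a_k|t^k,\qquad 0<t<1.
\]
A Wiman--Valiron inequality bounds the first in terms of the second for most radii.
As the function $1/(1-z)$ suggests, the quantity to compare with $M(f,t)$ in the disk is
\[
A(t)=\frac{\mu(f,t)}{1-t}.
\]
We measure a set $E\subset[0,1)$ of excluded radii by its logarithmic measure
\[
\ell(E)=\int_E\frac{\dd t}{1-t}.
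\]

K\"ov\'ari \cite{Kovari} obtained bounds for $M(f,t)$ in terms of $A(t)$ by the probabilistic method of Rosenbloom \cite{Rosenbloom}, with exceptional sets of logarithmic density zero.
Grosse-Erdmann \cite[Question~2.6]{GE} asked whether one can have $\ell(E)<\infty$, and Maci\'a \cite[Thm~1.1 and Cor.~1.2]{Macia} proved that one can.
Our purpose is to give a simpler proof of Maci\'a's results, which we now state.
The symbol $\log_j$ denotes the $j$-fold iterate of the natural logarithm, and an empty product equals $1$.

\begin{theo}[Maci\'a]\label{thm:main}
Suppose that $f$ is analytic in $\D$ and not identically zero.
Given an integer $n\geq2$ and $\delta>0$, there is a measurable set $E\subset[0,1)$ with $\ell(E)<\infty$ such that
\begin{equation}\label{eq:main}
M(f,t)\leq A(t)\bigl(\log A(t)\bigr)^{1/2}\Biggl(\prod_{j=2}^{n-1}\log_jA(t)\Biggr)\bigl(\log_nA(t)\bigr)^{1+\delta},\qquad t\in(0,1)\setminus E.
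\end{equation}
The set $E$ includes an initial interval beyond which these logarithms exist and are positive.
\end{theo}

\begin{coro}[Maci\'a]\label{cor:power}
For such $f$ and each $\varepsilon>0$, the inequality
\[
M(f,t)\leq A(t)\bigl(\log A(t)\bigr)^{1/2+\varepsilon}
\]
holds for all $t\in(0,1)$ outside a set of finite logarithmic measure.
\end{coro}

In \cite{Macia} these bounds are stated for unbounded $f$ and with a factor $64\sqrt3$ on the right.
Neither difference is essential.
\smallskip

Earlier estimates with $\ell(E)<\infty$, due to Sule\u\i manov \cite{Suleimanov} and to Skaskiv and Kuryliak \cite{SK}, carry an extra unbounded factor depending on $1-t$.
So do those of Fenton and Strumia \cite{FS}, who used the classical method of Wiman and Valiron and allowed larger exceptional sets.
All of these are compared in \cite[Section~1.2]{GE}.
\smallskip

Maci\'a follows Rosenbloom in bounding $M(f,t)/\mu(f,t)$ through the variance of a distribution attached to the series.
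After the substitution $t=e^{-e^{-x}}$, he identifies the rescaled variance as the derivative of a monotone function and applies a growth lemma twice.
The two resulting bounds are composed, which calls for a regularity condition on the auxiliary function.
A last step replaces $\log M(f,t)$ by $\log A(t)$.
\smallskip

We work instead with the radii $r_i$ at which the index of the maximum term jumps, and none of those steps is needed.
The proof rests on two facts.
If $M(f,t)>3\mu(f,t)/h$, then more than $1/h$ of the $r_i$ lie within distance $h$ of $t$.
On the other hand, the $r_i$ are scarce: $\sum_{r_i\leq R}(R-r_i)\leq\log A(R)$ for $R$ near $1$.
Markov's inequality turns these facts into the weak-type estimate
\[
\ell\Bigl(\bigl\{t\in[t_0,R]: M(f,t)>3K A(t)\sqrt{\log A(R)}\bigr\}\Bigr)\leq\frac7K,\qquad K\geq4,
\]
where $t_0$ depends only on $f$.
Theorem~\ref{thm:main} follows by summing over the radii $R$ at which $\log\log A(R)$ is an integer.
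\smallskip

The tools are classical.
The description of the maximum term by its jumps, and the comparison of the tail of the series with a geometric series, go back to Valiron \cite{Valiron}; see also \cite{Hayman}.
Lockhart and Straus \cite{LS} give related bounds for the maximum modulus through the maximum term at nearby radii.
Cutting the radii at successive levels of a monotone function is the usual device behind growth lemmas of Borel type.
What we add is the weighted count in Proposition~\ref{prop:weak}.
\smallskip

The two facts above are proved in Section~\ref{sec:jumps}.
They lead to a general estimate in Section~\ref{sec:general}, which we specialize in Section~\ref{sec:proofs}.
Section~\ref{sec:sharp}, which is not needed for the proof, shows that $\delta$ cannot be taken to be zero.

\section{The central index and its jumps}\label{sec:jumps}

Until the end of Section~\ref{sec:proofs}, $f$ is analytic in $\D$ and not identically zero, and $a_p$ is its first nonzero coefficient.
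The central index $\nu(t)$ is the largest $k$ for which $|a_k|t^k=\mu(f,t)$.

\subsection{A bound for the jumps}

Let $0<R<1$.
For all large $k$ we have $|a_k|R^k<|a_p|R^p$, and hence $|a_k|t^k<|a_p|t^p$ for $0<t\leq R$.
On $(0,R]$, therefore, $\log\mu(f,t)$ is the maximum of finitely many of the functions $\log|a_k|+k\log t$.
It is thus a convex, piecewise linear function of $\log t$.
Its right slope is $\nu(t)$, which equals $p$ for small $t$.

List the jump points of $\nu$ in $(0,1)$ as $r_1\leq r_2\leq\cdots$, repeating each according to the size of the jump.
The list may be finite or empty. Then
\begin{equation}\label{eq:polygon}
\nu(t)=p+\#\{i:r_i\leq t\}\qquad\text{and}\qquad \log\mu(f,t)=\log\bigl(|a_p|t^p\bigr)+\sum_{r_i\leq t}\log\frac{t}{r_i}.
\end{equation}
In particular, $A(t)$ is continuous and increases to infinity as $t\uparrow1$.

Fix $t_0\in[1/2,1)$ with $|a_p|t_0^p\geq e(1-t_0)$.
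Since $\log(R/r)\geq R-r$ for $0<r\leq R<1$, the second formula in \eqref{eq:polygon} gives
\begin{equation}\label{eq:scarce}
1+\sum_{r_i\leq R}(R-r_i)\leq\log A(R),\qquad t_0\leq R<1.
\end{equation}

\subsection{A bound for the maximum modulus}

The ratio $M(f,t)/\mu(f,t)$ can be large only near a cluster of jumps.

\begin{lem}\label{lem:cluster}
If $0<t-h<t+h<1$, then
\[
M(f,t)\leq\mu(f,t)\Bigl(\#\{i:|r_i-t|\leq h\}+\frac2h\Bigr).
\]
\end{lem}

\begin{proof}
For $0<r<1$ and $k\geq0$ we have $|a_k|r^k\leq|a_{\nu(r)}|r^{\nu(r)}$, so that
\[
|a_k|t^k\leq|a_{\nu(r)}|t^{\nu(r)}(t/r)^{k-\nu(r)}\leq\mu(f,t)\,(t/r)^{k-\nu(r)}.
\]
Take $r=t-h$ when $k\leq\nu(t-h)$, take $r=t+h$ when $k>\nu(t+h)$, and take $r=t$ otherwise.
Summing over $k$ gives
\[
\frac{M(f,t)}{\mu(f,t)}\leq\sum_{j\geq0}\Bigl(\frac{t-h}{t}\Bigr)^j+\sum_{j\geq1}\Bigl(\frac{t}{t+h}\Bigr)^j+\nu(t+h)-\nu(t-h).
\]
Each series has sum $t/h<1/h$, and $\nu(t+h)-\nu(t-h)$ counts the $r_i$ in $(t-h,t+h]$.
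\end{proof}

\section{A weak-type bound and a general estimate}\label{sec:general}

We now compare Lemma~\ref{lem:cluster} with \eqref{eq:scarce}.
Jumps very close to $R$ carry little weight in \eqref{eq:scarce}, so we set aside a short interval ending at $R$ and count on the rest.

\begin{propo}\label{prop:weak}
Let $t_0\leq R<1$ and $K\geq4$, and write $Y=\log A(R)$. Then the set
\[
B=\bigl\{t\in[t_0,R]:M(f,t)>3K\sqrt Y\,A(t)\bigr\}
\]
satisfies $\ell(B)\leq7/K$.
\end{propo}

\begin{proof}
Let $B_1$ consist of the $t\in B$ with $R-t<2(1-t)/K$, and let $B_2=B\setminus B_1$.
Both are Borel sets, by continuity.
On $B_1$ we have $1\leq(1-t)/(1-R)<K/(K-2)$, whence
\[
\ell(B_1)\leq\log\frac{K}{K-2}\leq\frac{2}{K-2}\leq\frac4K.
\]

To treat $B_2$, put
\[
\lambda=K\sqrt Y,\qquad h(t)=\frac{1-t}{\lambda},\qquad J_i=\{t\in(0,1):|r_i-t|\leq h(t)\}.
\]
By \eqref{eq:scarce} we have $Y\geq1$, so $\lambda\geq K\geq4$.
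On $J_i$ the ratio $(1-r_i)/(1-t)$ lies between $1-1/\lambda$ and $1+1/\lambda$, whence
\begin{equation}\label{eq:J}
\ell(J_i)\leq\log\frac{\lambda+1}{\lambda-1}\leq\frac{2}{\lambda-1}\leq\frac3\lambda.
\end{equation}

Let $t\in B_2$.
Then $M(f,t)>3\mu(f,t)/h(t)$, and $t\pm h(t)\in(0,1)$ because $t\geq1/2$ and $\lambda\geq4$.
By Lemma~\ref{lem:cluster}, $t$ belongs to $J_i$ for more than $1/h(t)$ indices $i$.
Each of these indices satisfies
\[
R-r_i\geq R-t-h(t)\geq\frac{1-t}{K}=\sqrt Y\,h(t).
\]
Therefore
\[
\sqrt Y\leq\sum_{r_i\leq R}(R-r_i)\,\mathbf 1_{J_i}(t),\qquad t\in B_2.
\]
Integrating with respect to $\ell$, and using \eqref{eq:J} and \eqref{eq:scarce}, we get $\sqrt Y\,\ell(B_2)\leq3Y/\lambda$.
This says that $\ell(B_2)\leq3/K$.
\end{proof}

Summation gives the following form of \cite[Thm~3.5]{Macia}.
The hypothesis $L(2yL(y))=O(L(y))$ made there is not required.

\begin{theo}\label{thm:general}
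Let $L$ be positive and nondecreasing on $[y_0,\infty)$, where $y_0\geq1$, and assume that
\begin{equation}\label{eq:integral}
\int_{y_0}^\infty\frac{\dd y}{yL(y)}<\infty.
\end{equation}
Then there is a measurable set $E\subset[0,1)$ with $\ell(E)<\infty$, including an initial interval beyond which $\log A(t)\geq y_0$, such that
\[
M(f,t)\leq A(t)\sqrt{\log A(t)}\,L\bigl(\log A(t)\bigr),\qquad t\in(0,1)\setminus E.
\]
\end{theo}

\begin{proof}
For large integers $j$, put $K_j=L(e^j)/5$ and define $R_j$ by $\log A(R_j)=e^j$.
Then $R_j\uparrow1$, and $\sum_j1/K_j<\infty$ by \eqref{eq:integral} and the integral test.
Choose $j_0$ with $e^{j_0}\geq y_0$, $R_{j_0}\geq t_0$ and $K_{j_0}\geq4$.
For $j\geq j_0$, let $E_j$ be the set $B$ of Proposition~\ref{prop:weak} for $R=R_{j+1}$ and $K=K_j$.
As $\ell(E_j)\leq7/K_j$, the set
\[
E=[0,R_{j_0}]\cup\bigcup_{j\geq j_0}E_j
\]
has finite logarithmic measure.
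Any $t\in(0,1)\setminus E$ lies in $[R_j,R_{j+1}]\setminus E_j$ for some $j\geq j_0$.
Since $3\sqrt e<5$ and $e^j\leq\log A(t)$, we obtain
\[
M(f,t)\leq3K_je^{(j+1)/2}A(t)\leq A(t)\,e^{j/2}L(e^j)\leq A(t)\sqrt{\log A(t)}\,L\bigl(\log A(t)\bigr).\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $y_0$ by $\log_{n-1}y_0=1$, and let
\begin{equation}\label{eq:L}
L(y)=\Biggl(\prod_{j=1}^{n-2}\log_jy\Biggr)(\log_{n-1}y)^{1+\delta},\qquad y\geq y_0.
\end{equation}
Every factor is positive and increasing.
With $u=\log_{n-1}y$, the integral in \eqref{eq:integral} becomes $\int_1^\infty u^{-1-\delta}\dd u=1/\delta$.
So Theorem~\ref{thm:general} applies, and its conclusion is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
Take $L(y)=y^\varepsilon$ and $y_0=1$ in Theorem~\ref{thm:general}.
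\end{proof}

\section{Necessity of the integral condition}\label{sec:sharp}

Examples of K\"ov\'ari and Sule\u\i manov show that the exponent $1/2$ in \eqref{eq:main} is best possible; see \cite[Remark~1.8]{GE}.
The case $\delta=0$ is left undecided in \cite[Remark~5.2]{Macia}, while its analogue for entire functions is known to fail \cite[p.~334]{Hayman}.
Prescribing the jumps $r_i$ shows that it fails in the disk too.

\begin{propo}\label{prop:sharp}
Let $L$ be positive and nondecreasing on $[y_0,\infty)$, where $y_0\geq1$, and suppose that the integral in \eqref{eq:integral} diverges.
Then some unbounded analytic function $f$ in $\D$ satisfies
\[
\frac{M(f,t)}{A(t)\sqrt{\log A(t)}\,L(\log A(t))}\longrightarrow\infty,\qquad\text{as }t\uparrow1.
\]
\end{propo}

\begin{proof}
Extend $L$ to $[1,y_0]$ by the constant $L(y_0)$, and put $w_m=mL(m^2)$ for $m\geq1$.
The substitution $y=u^2$ and the integral test give $\sum1/w_m=\infty$.
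We use the Abel--Dini theorem: a divergent series of positive terms still diverges when each term is divided by the corresponding partial sum.
It shows that the increasing sequence $\lambda_m=2w_m\sum_{i\leq m}1/w_i$ satisfies $\sum1/\lambda_m=\infty$.
Also $\lambda_m\geq2$ and $\lambda_m/w_m\to\infty$.

Starting from $s_1=1$, define
\[
h_m=s_m/\lambda_m,\qquad s_{m+1}=s_m-h_m,\qquad N_m=\lfloor1/h_m\rfloor.
\]
Then $s_m\downarrow0$, $s_{m+1}\geq s_m/2$, and $h_m$ decreases.
Let $r_1\leq r_2\leq\cdots$ list the numbers $e^{-s_m}$, the $m$th being repeated $N_m$ times, and set
\[
f(z)=\sum_{k\geq0}\frac{z^k}{r_1\cdots r_k}.
\]
This function is analytic in $\D$ because $r_k\to1$, and unbounded because its coefficients are at least $1$.

Let $t=e^{-s}$ with $s_{m+1}<s\leq s_m$.
The ratio of the $k$th term of $f(t)$ to the preceding one is $t/r_k$.
Hence $\nu(t)=N_1+\dots+N_m$ and
\[
\log\mu(f,t)=\sum_{i=1}^mN_i(s_i-s)\leq\sum_{i=1}^m\frac{h_i+\dots+h_m}{h_i}\leq\frac{m(m+1)}2.
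\]
Moreover, $1-t\geq s/2\geq s_m/4\geq2^{-m-1}$.
For large $m$ it follows that $\log A(t)\leq m^2$, and so
\[
\sqrt{\log A(t)}\,L(\log A(t))\leq w_m.
\]
For $0\leq j\leq N_m$, the term of index $\nu(t)-j$ equals $\mu(f,t)e^{-j(s_m-s)}\geq\mu(f,t)/e$.
There are $N_m+1\geq\lambda_m/s_m$ such terms, so
\[
M(f,t)=f(t)\geq\frac{\lambda_m\,\mu(f,t)}{e\,s_m}\geq\frac{\lambda_m}{4e}\,A(t).
\]
The quotient in the statement is thus at least $\lambda_m/(4e\,w_m)$, which tends to infinity.
\end{proof}

The proposition applies to \eqref{eq:L} with $\delta=0$.
For each $n\geq2$ there is therefore a function for which \eqref{eq:main} with $\delta=0$ fails at every radius near $1$, whatever constant factor is allowed on the right.

\end{document}
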